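\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\cA}{\mathcal A}
\newcommand{\up}{{\uparrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}
\title[Locally presentable categories with enough injectives]{Positselski's question on locally presentable abelian categories with enough injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Grothendieck categories are locally presentable and have enough injective objects. Positselski asked whether any other abelian category has these two properties. We prove that the answer is independent of ZFC, relative to a large cardinal. There is no such category if non-reflecting stationary sets are plentiful, as they are in the constructible universe, and there is one if an $\omega_1$-strongly compact cardinal exists. Some large cardinal strength is necessary for an example. We also show in ZFC that no example is locally $\kappa$-presentable with $\kappa<\aleph_\omega$ and, relative to a strongly compact cardinal, that $\aleph_\omega$ cannot be replaced by $\beth_\omega$ here.
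\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Grothendieck category} is a cocomplete abelian category with a generator in which direct limits are exact. By a theorem of Grothendieck \cite{G}, it has enough injective objects, and this is the usual source of injective resolutions in algebra and geometry.

Every Grothendieck category is locally presentable, but many locally presentable abelian categories have non-exact direct limits. Categories of contramodules \cite{PR} provide examples, and so do the abelian categories which Neeman attaches to well generated triangulated categories \cite{N}. These have enough projective objects, whereas injective ones tend to be missing, cf.\ \cite[Appendix~C]{N}. On the other hand, the opposite of a nonzero module category has enough injectives and non-exact direct limits, but it is not locally presentable. This follows from a theorem of Gabriel and Ulmer, \cite[Theorem~1.64]{AR}; see \cite{GPR} for its recent higher-categorical version. In connection with the tilting-cotilting correspondence \cite{PS2}, the following problem was posed in \cite{P}.

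\begin{quest} (Positselski) Is there a locally presentable abelian category with enough injective objects which is not a Grothendieck category?
\end{quest}

We are not aware of an earlier answer. Two results come closest. Positselski and \v S\v tov\'\i\v cek \cite{PS1} characterized the exactness of direct limits by a form of pure-injectivity of an injective cogenerator. Cort\'es-Izurdiaga and \v Saroch \cite{CS} proved that $\lambda$-pure-injective modules are pure-injective if $0^\#$ does not exist, while strongly compact cardinals make the two notions differ. We explain the relation of their work to the question in Corollary~\ref{c:modules}.

Our starting point is \v Saroch's treatment of Enochs' conjecture for the classes $\mathrm{Add}(M)$ in \cite{Sa}, later extended in \cite{BS}. He takes a non-split local direct summand of minimal length and places copies of it along a non-reflecting stationary set, or along the branches of a tree. The outcome is a failure of splitting which no small piece detects. We apply this idea to a non-monic morphism from a coproduct to a product, with local presentability in the role played there by the existence of covers.

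\smallskip

We show that the question cannot be decided in ZFC, provided that an $\omega_1$-strongly compact cardinal is consistent. The answer is negative under the set-theoretic assumption of \cite{Sa}, see Theorem~\ref{t:main}, and positive if such a cardinal exists, see Theorem~\ref{t:example}. The latter theorem also gives a set-theoretic condition equivalent to the existence of an example whose injective cogenerator has a division ring of endomorphisms. For locally $\aleph_n$-presentable categories, $n<\omega$, the answer is negative in ZFC, see Corollary~\ref{c:equiv}.

\section{Preliminaries}

We work in ZFC and refer to \cite{J} for set theory and to \cite{AR} for locally presentable categories. Regular cardinals are understood to be infinite. A poset is \emph{$\lambda$-directed} if its subsets of cardinality $<\lambda$ have upper bounds. A cocomplete category is locally $\lambda$-presentable if and only if it has a strong generator consisting of $\lambda$-presentable objects, \cite[Theorem~1.20]{AR}. It is then complete, and $\lambda$-directed colimits commute with finite limits in it, \cite[Proposition~1.59]{AR}. In the abelian case, the latter means that $\lambda$-directed colimits are exact. We write $M^{(X)}$ and $M^X$ for the coproduct and the product of copies of $M$ indexed by a set $X$.

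A locally presentable abelian category with enough injectives has an injective cogenerator: take an injective object containing the product of all quotients of a generator. Whenever $J$ is an injective cogenerator of a cocomplete abelian category, we put $M^*=\Hom(M,J)$. The functor $(-)^*$ is exact and faithful, and it turns coproducts into products. Thus $u$ is monic if and only if $u^*$ is onto, coproducts of monomorphisms are monic, and $M$ has at most $2^{|M^*|}$ subobjects.

We need two kinds of infinitary operations, adapted from \cite{PS1}. Let $J$ be an object of an additive category in which all powers of $J$ exist. An \emph{$X$-sum} for $J$ is a morphism $J^X\to J$ whose composition with each of the canonical injections $J\to J^X$ is the identity. For a directed poset $I$ and $i\in I$, put $\up i=\{j\in I\mid j\geq i\}$. An \emph{$I$-limit} for $J$ is a left inverse $\mu:J^I\to J$ of the diagonal which factorizes through each of the projections $J^I\to J^{\up i}$. Given $\mu$ and morphisms $f_i:M\to J$ $(i\in I)$, we write $\Lim_i f_i$ for the composition of $(f_i):M\to J^I$ with $\mu$. This operation is additive, and it satisfies
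\begin{enumerate}
\item[(L1)] $(\Lim_i f_i)h=\Lim_i(f_ih)$ for every $h:M'\to M$;
\item[(L2)] $\Lim_i f_i=f$ if $f_i=f$ for all sufficiently large $i$.
\end{enumerate}

\begin{lem}\label{l:limit} Let $I$ be a directed poset and $J$ an object of a cocomplete abelian category in which all powers of $J$ exist.
\begin{enumerate}
\item If the colimit $d:J\to\varinjlim_i J^{\up i}$ of the diagonals is a split monomorphism, then $J$ has an $I$-limit. This happens if $J$ is injective and $I$-indexed colimits are exact.
\item Assume that $J$ has an $I$-limit. Let $u:M\to N$ be the colimit of a direct system of morphisms $u_i:M_i\to N_i$ $(i\in I)$. If each $\Hom(u_i,J)$ is onto, then so is $\Hom(u,J)$.
\end{enumerate}
\end{lem}

\begin{proof} (1) Compose $J^I\to\varinjlim_i J^{\up i}$ with a left inverse of $d$. If $I$-indexed colimits are exact, then $d$ is monic, so it splits for injective $J$.

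(2) Let $m_i:M_i\to M$ and $n_{ij}:N_j\to N_i$ $(j\leq i)$ be the structure morphisms, and put $n_{ij}=0$ for $j\nleq i$. Given $f:M\to J$, choose $f_i:N_i\to J$ with $f_iu_i=fm_i$, and let $g_j=\Lim_i f_in_{ij}$. By additivity, (L1) and (L2), the morphisms $g_j:N_j\to J$ are compatible and $g_ju_j=fm_j$. They induce $g:N\to J$ with $gu=f$.
\end{proof}

\begin{exm}\label{e:basic}
\begin{enumerate}
\item A module has $X$-sums for all sets $X$ if and only if it is pure-injective, \cite[Theorem~7.1]{JL}.
\item A field $k$ is an injective cogenerator in the opposite of the category of $k$-vector spaces. It has no $\omega$-sum there, since $(1,1,\dots)\notin k^{(\omega)}$. Section~\ref{sec:examples} reproduces this behaviour inside a locally presentable category.
\end{enumerate}
\end{exm}

\section{The main theorem}

The first step is the criterion of Positselski and \v S\v tov\'\i\v cek.

\begin{prop}\label{p:PS} In a complete and cocomplete abelian category with an injective cogenerator $J$, direct limits are exact if and only if $J$ has an $X$-sum for every set~$X$.
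\end{prop}

\begin{proof} This is the main result of \cite{PS1}.
\end{proof}

Suppose that direct limits in such a category are not exact. We call the least cardinal $\theta$ for which $J$ has no $\theta$-sum the \emph{critical cardinal} of $J$. Let $K$ be the kernel of the canonical morphism $J^{(\theta)}\to J^\theta$. A sequence $(r_\alpha\mid\alpha<\theta)$ in $\End(J)$ defines a morphism $J^{(\theta)}\to J$, and we denote its restriction to $K$ by $\langle r_\alpha\rangle_\alpha$. By the injectivity of $J$, this restriction is zero if and only if the morphism factorizes through $J^{(\theta)}\to J^\theta$.

\begin{lem}\label{l:critical} In the situation above, the following holds.
\begin{enumerate}
\item The cardinal $\theta$ is regular and $\langle 1\rangle_\alpha\neq0$.
\item The projection $J^{(\theta)}\to J^{(S)}$ vanishes on $K$ whenever $S\subseteq\theta$ and $|S|<\theta$. In particular, $\langle r_\alpha\rangle_\alpha=\langle r'_\alpha\rangle_\alpha$ if $r_\alpha=r'_\alpha$ for all sufficiently large $\alpha$.
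\item Fix an $I$-limit for $J$. For $Y\subseteq I$, let $\chi_Y:I\to\{0,1\}\subseteq\End(J)$ be the characteristic function, and put $m(Y)=\Lim_i\chi_Y(i)$. Then, for any sets $Y_\alpha\subseteq I$ $(\alpha<\theta)$,
\[\langle m(Y_\alpha)\rangle_\alpha=\Lim_i\,\langle\chi_{Y_\alpha}(i)\rangle_\alpha.\]
\end{enumerate}
\end{lem}

\begin{proof} If $s$ is an $X$-sum for $J$, then every morphism $(g_x):\bigoplus_{x\in X}M_x\to J$ factorizes through $\prod_{x\in X}M_x$ by means of $s\circ\prod g_x$. Hence $\bigoplus_{x\in X}M_x\to\prod_{x\in X}M_x$ is monic for every family with $|X|<\theta$.

(1) Clearly $\theta$ is infinite, and $\langle1\rangle_\alpha\neq0$ just says that there is no $\theta$-sum. In particular, $K\neq0$. If $\theta$ were singular, we could partition it into sets $X_j$ $(j<\cf(\theta))$ of cardinality $<\theta$. Both morphisms in $\bigoplus_jJ^{(X_j)}\to\bigoplus_jJ^{X_j}\to\prod_jJ^{X_j}$ would be monic, giving $K=0$.

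(2) The composition of the projection with the monomorphism $J^{(S)}\to J^S$ factorizes through $J^{(\theta)}\to J^\theta$.

(3) Let $g_i:J^{(\theta)}\to J$ have the components $\chi_{Y_\alpha}(i)$. By (L1), the components of $\Lim_ig_i$ are $m(Y_\alpha)$. Restrict to $K$ and use (L1) again.
\end{proof}

A subset $E$ of a regular uncountable cardinal $\kappa$ is \emph{non-reflecting} if there is no $\gamma<\kappa$ of uncountable cofinality such that $E\cap\gamma$ is stationary in $\gamma$. Our set-theoretic hypothesis is a consequence of the one used in \cite{Sa}.

\medskip

\noindent\textbf{Assumption $(*)$.} \textit{For every regular $\theta$, there are arbitrarily large regular cardinals with a non-reflecting stationary subset consisting of ordinals of cofinality $\theta$.}

\medskip

Jensen's principle $\square_\nu$ implies that every stationary subset of $\nu^+$ contains a non-reflecting stationary set, see \cite{CFM}. So $(*)$ holds as soon as $\square_\nu$ holds for a proper class of cardinals $\nu$, and in particular under $V=L$. We use non-reflection through the following standard fact, cf.\ \cite[Chapter~VII]{EM}.

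\begin{lem}\label{l:ladders} Let $E\subseteq\kappa$ be a non-reflecting set of ordinals of cofinality $\theta$. For $\delta\in E$, let $\eta_\delta:\theta\to\delta$ be strictly increasing and cofinal. Then, for each $\gamma<\kappa$, there is $F_\gamma:E\cap\gamma\to\theta$ such that the sets $\{\eta_\delta(\alpha)\mid F_\gamma(\delta)\leq\alpha<\theta\}$, $\delta\in E\cap\gamma$, are pairwise disjoint.
\end{lem}

\begin{proof} We use induction on $\gamma$. The only nontrivial successor step is $\gamma=\delta+1$ with $\delta\in E$. The range of $\eta_\delta$ has fewer than $\theta$ points below any $\varepsilon\in E\cap\delta$, so these points are bounded in $\varepsilon$. Choose $F_\gamma(\varepsilon)\geq F_\delta(\varepsilon)$ with $\eta_\varepsilon(F_\gamma(\varepsilon))$ above them, and put $F_\gamma(\delta)=0$.

For a limit $\gamma$, take a closed unbounded $C\subseteq\gamma$ with $0\in C$ and $C\cap E=\varnothing$. Each $\delta\in E\cap\gamma$ lies strictly between two consecutive elements $\xi<\xi'$ of $C$. Choose $F_\gamma(\delta)\geq F_{\xi'}(\delta)$ with $\eta_\delta(F_\gamma(\delta))>\xi$.
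\end{proof}

\begin{thm}\label{t:main} If $(*)$ holds, then every locally presentable abelian category with enough injective objects is a Grothendieck category.

More precisely, the following is true in ZFC. Let $\cA$ be a locally $\lambda$-presentable abelian category which is not Grothendieck, and let $J$ be an injective cogenerator of $\cA$ with critical cardinal $\theta$. Then no regular $\kappa>\lambda+\theta+|\End(J)|$ has a non-reflecting stationary subset consisting of ordinals of cofinality $\theta$.
\end{thm}

\begin{proof} It is enough to prove the second assertion. Suppose that $E\subseteq\kappa$ is such a set, and fix $\eta_\delta$ and $F_\gamma$ as in Lemma~\ref{l:ladders}. The poset $I=\kappa$ is $\lambda$-directed, so Lemma~\ref{l:limit}(1) provides an $I$-limit for $J$. Let $m$ be as in Lemma~\ref{l:critical}(3). For $\delta\in E$ and $\alpha<\theta$, put
\[Y_{\delta,\alpha}=\{\gamma<\kappa\mid\delta<\gamma\text{ and }F_\gamma(\delta)\leq\alpha\}.\]

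We claim that there are $\delta\in E$ and $\delta_\alpha\in E\setminus\{\delta\}$ $(\alpha<\theta)$ such that
\[\eta_{\delta_\alpha}(\alpha)=\eta_\delta(\alpha)\quad\text{and}\quad m(Y_{\delta_\alpha,\alpha})=m(Y_{\delta,\alpha})\quad\text{for all }\alpha<\theta.\eqno{(\dagger)}\]
Otherwise, for each $\delta\in E$, pick an index $\alpha(\delta)$ for which no suitable $\delta_{\alpha(\delta)}$ exists. By Fodor's lemma, the regressive function $\delta\mapsto\eta_\delta(\alpha(\delta))$ is constant on a stationary set. Since $\kappa>\theta+|\End(J)|$, this set has two distinct elements which also share the values $\alpha(\delta)$ and $m(Y_{\delta,\alpha(\delta)})$. This contradicts the choice of $\alpha(\delta)$ and proves the claim.

Fix $\delta$ and $\delta_\alpha$ as in $(\dagger)$. Let $\delta<\gamma<\kappa$ and $F_\gamma(\delta)\leq\alpha<\theta$. Then $\gamma\in Y_{\delta,\alpha}$. On the other hand, $\gamma\notin Y_{\delta_\alpha,\alpha}$, for otherwise the ordinal $\eta_\delta(\alpha)=\eta_{\delta_\alpha}(\alpha)$ would belong to two of the disjoint sets given by $F_\gamma$. By Lemma~\ref{l:critical}(2), we get
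\[\langle\chi_{Y_{\delta,\alpha}}(\gamma)\rangle_\alpha=\langle1\rangle_\alpha\quad\text{and}\quad\langle\chi_{Y_{\delta_\alpha,\alpha}}(\gamma)\rangle_\alpha=0\quad\text{for all }\gamma>\delta.\]
Now Lemma~\ref{l:critical}(3), (L2) and $(\dagger)$ yield
\[\langle1\rangle_\alpha=\langle m(Y_{\delta,\alpha})\rangle_\alpha=\langle m(Y_{\delta_\alpha,\alpha})\rangle_\alpha=0,\]
contrary to Lemma~\ref{l:critical}(1).
\end{proof}

As in \cite{Sa}, a minimal obstruction of regular length is attached to every point of $E$, non-reflection separates these obstructions below each $\gamma<\kappa$, and stationarity prevents us from separating all of them at once. The last step in \cite{Sa} rests on a decomposition into small direct summands, which is not available here. Instead, we average the local solutions $F_\gamma$ by the $\End(J)$-valued measure $m$. For ultrafilters in place of $m$, reflection theorems of this kind go back to Prikry and Silver, see \cite{Pr}.

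\begin{rema} A positive answer to Positselski's question implies that $\square_\nu$ fails for all sufficiently large $\nu$. Steel \cite{St} proved that the failure of $\square_\nu$ at one singular strong limit cardinal implies the axiom of determinacy in $L(\mathbb R)$. A positive answer therefore has at least the consistency strength of infinitely many Woodin cardinals.
\end{rema}

For small ranks of presentability, a tree can replace the stationary set. The relevant lemma is proved in the appendix. Case (b) below covers, for instance, contramodules over topological rings with a countable base of neighbourhoods of zero.

\begin{cor}\label{c:equiv} Let $\cA$ be a locally presentable abelian category. Assume that
\begin{enumerate}
\item[(a)] $(*)$ holds, or
\item[(b)] for some $n<\omega$, $\aleph_n$-directed colimits are exact in $\cA$; this is the case if $\cA$ is locally $\aleph_n$-presentable.
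\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $\cA$ is a Grothendieck category.
\item Every object of $\cA$ has an injective envelope.
\item $\cA$ has enough injective objects.
\item $\cA$ has an injective cogenerator.
\end{enumerate}
\end{cor}

\begin{proof} The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are classical. Under (a), $(4)\Rightarrow(1)$ is Theorem~\ref{t:main}. Suppose that (b) and (4) hold and (1) fails. By Lemma~\ref{l:critical}, the critical cardinal is a regular defect of $\cA$ in the sense of the appendix. All infinite cardinals below $\aleph_n$ are regular, so Lemma~\ref{l:tree} can be applied repeatedly. It gives an infinite strictly increasing sequence of infinite cardinals below $\aleph_n$, which is absurd.
\end{proof}

\section{Examples from large cardinals}\label{sec:examples}

We first show that it suffices to find a single object, in any additive category with products, which has enough limits and lacks some sum. The description of abelian categories with an injective cogenerator used at the start of the proof is standard, cf.\ \cite{PS1,PS2}. So is the verification of local presentability at its end, cf.\ \cite{PR}.

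\begin{prop}\label{p:construct} Let $Z$ be an object of an additive category $\mathcal P$ with products, $\lambda$ a regular cardinal and $X$ a set. Assume that $Z$ has an $I$-limit for every $\lambda$-directed poset $I$, but no $X$-sum. Then there is a locally presentable abelian category $\cA$ with an injective cogenerator $J$ such that $\End(J)\cong\End(Z)$ and $J^{(X)}\to J^X$ is not monic. In particular, $\cA$ is not a Grothendieck category.
\end{prop}

\begin{proof} We may assume that the objects of $\mathcal P$ are the powers of $Z$. Let $\mathcal B$ be the category of product-preserving functors $\mathcal P\to\Ab$. Products are exact in $\Ab$, so $\mathcal B$ is closed under pointwise kernels, cokernels and products. Each $F\in\mathcal B$ is a quotient of $\Hom(Z^{F(Z)},-)$. Applying this also to the kernel, we see that $F$ is presented by a morphism of $\mathcal P$, so the size of $\mathcal P$ causes no difficulty. The evaluation at $Z$ is exact and faithful on $\mathcal B$, and it is represented by $\Hom(Z,-)$.

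Hence $\mathcal C=\mathcal B^{\mathrm{op}}$ is a cocomplete abelian category with the injective cogenerator $J=\Hom(Z,-)$. By the Yoneda lemma, $Q\mapsto\Hom(Q,-)$ is a fully faithful functor $\mathcal P\to\mathcal C$ which preserves products. So all powers of $J$ exist, $\End(J)\cong\End(Z)$, and $J$ has the same sums and limits as $Z$. By Lemma~\ref{l:limit}(2), $\lambda$-directed colimits are exact in $\mathcal C$. Since $J$ is injective and has no $X$-sum, $J^{(X)}\to J^X$ is not monic.

\smallskip

Next, we pass to a subcategory with a generator. Fix an infinite cardinal $\rho=\rho^{<\lambda}\geq|(J^X)^*|$ and call $M\in\mathcal C$ \emph{small} if $|M^*|\leq\rho$. Small objects are closed under subobjects, quotients and coproducts of fewer than $\lambda$ members. All of them embed into $J^\rho$, so they have a set of representatives. Let $G$ be the coproduct of this set. Let $\cA\subseteq\mathcal C$ be the full subcategory of those objects which are the sum of their small subobjects, i.e.\ of the quotients of copowers of $G$. It is closed under quotients and coproducts, and it contains $J$ and $J^X$.

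The small subobjects $M_i$ of any $M\in\cA$ form a $\lambda$-directed system. By exactness, its colimit is $M$, and each subobject $L\subseteq M$ is the colimit of the small objects $\Ker(M_i\to M/L)$. Thus $\cA$ is closed under subobjects as well. It follows that $\cA$ is a cocomplete abelian category, with kernels and colimits computed in $\mathcal C$. It has the generator $G$ and the injective cogenerator $J$, and $J^{(X)}\to J^X$ is not monic in $\cA$.

\smallskip

It remains to show that $G$ is presentable. Put $H=G^{(\End(G))}$ and take a regular $\kappa\geq\lambda$ greater than the number of subobjects of $H$. Then every $\kappa$-directed family of subobjects of $H$, or of $G$, has a largest member. Let $Y$ be the colimit of a $\kappa$-directed system $(Y_i)$ in $\cA$.

Suppose that $L\subseteq H$ and that a morphism $L\to Y_i$ becomes zero in $Y$. By exactness, $L=\varinjlim_{j\geq i}\Ker(L\to Y_j)$, so the morphism becomes zero in some $Y_j$. For $L\cong G$, this shows that $\varinjlim\Hom(G,Y_i)\to\Hom(G,Y)$ is one-to-one.

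To see that it is onto, let $f:G\to Y$. The pullbacks $Q_i=G\times_YY_i$ have the colimit $G$, so some $Q_i\to G$ is epic. Since $G$ is a generator, the endomorphisms of $G$ which lift to $Q_i$ are jointly epic. Choosing their lifts, we get a morphism $H\to Q_i$ such that the composition $p:H\to G$ is epic. The morphism $\Ker(p)\to Q_i\to Y_i$ becomes zero in $Y$, hence in some $Y_j$. Then $H\to Y_j$ factorizes through $p$, and the resulting morphism $G\to Y_j$ lifts $f$. So $\cA$ is locally $\kappa$-presentable.
\end{proof}

For a regular $\theta$, an ultrafilter $D$ on a set $I$ is \emph{$\theta$-indecomposable} if every function $I\to\theta$ is bounded on a member of $D$. For $\theta=\omega$, this means that $D$ is countably complete. Given regular cardinals $\theta$ and $\lambda$, consider the statement
\[U(\theta,\lambda):\quad\text{\textit{every proper $\lambda$-complete filter extends to a $\theta$-indecomposable ultrafilter.}}\]
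By definition, $U(\omega,\lambda)$ says that $\lambda$ is \emph{$\omega_1$-strongly compact}, see \cite{BM}. This property holds for strongly compact cardinals and passes to larger cardinals. The use of such ultrafilters to assemble homomorphisms from partial ones is familiar from \cite{EA,ST,CS}.

\begin{thm}\label{t:example} The following statements are equivalent:
\begin{enumerate}
\item $U(\theta,\lambda)$ holds for some regular cardinals $\theta$ and $\lambda$.
\item There is a locally presentable abelian category which is not Grothendieck and has an injective cogenerator $J$ such that $\End(J)$ is a division ring.
\end{enumerate}
Moreover, there is a category as in $(2)$ with $J^{(\omega)}\to J^\omega$ not monic if and only if there is an $\omega_1$-strongly compact cardinal.
\end{thm}

\begin{proof} Assume $U(\theta,\lambda)$ and let $k=\mathbb F_2$. Call a sequence $(x_\alpha\mid\alpha<\theta)$ in $k^X$ \emph{null} if each of its coordinates is eventually zero. Let $\mathcal P$ be the category of the spaces $k^X$, for all sets $X$, and of the linear maps which preserve null sequences. It is additive, the usual products are products in $\mathcal P$, and $\End(k)=k$. The unit vectors form a null sequence in $k^\theta$, so $k$ has no $\theta$-sum in $\mathcal P$.

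If $I$ is $\lambda$-directed, the sets $\up i$ generate a proper $\lambda$-complete filter. Extend it to a $\theta$-indecomposable ultrafilter $D$. Let $\mu:k^I\to k$ assign to a function the value which it takes on a member of $D$. Given a null sequence $(x_\alpha)$ in $k^I$, choose $f:I\to\theta$ such that $x_\alpha(i)=0$ for $\alpha\geq f(i)$. Since $f$ is bounded on a member of $D$, we have $\mu(x_\alpha)=0$ for all large $\alpha$. Thus $\mu$ is a morphism of $\mathcal P$, and it is an $I$-limit for $k$. Proposition~\ref{p:construct} gives (2), with $J^{(\theta)}\to J^\theta$ not monic.

\smallskip

Conversely, let the category in (2) be locally $\lambda$-presentable, and let $\theta$ be the critical cardinal of $J$. We prove $U(\theta,\lambda)$. First observe that $\langle r_\alpha\rangle_\alpha\neq0$ if all $r_\alpha$ are nonzero. Indeed, otherwise some $s:J^\theta\to J$ restricts to $r_\alpha$ on the $\alpha$th factor for each $\alpha$, and $s\circ\prod r_\alpha^{-1}$ is a $\theta$-sum.

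Let $I$ be a proper $\lambda$-complete filter, viewed as a $\lambda$-directed poset under reverse inclusion. Fix an $I$-limit for $J$, and let $m$ be as in Lemma~\ref{l:critical}(3). Since $m$ is finitely additive and $m(I)=1$, the set
\[\mathcal N=\{Y\subseteq I\mid m(Y')=0\text{ for all }Y'\subseteq Y\}\]
is a proper ideal. By (L2), it contains the complements of all $\up i$. Take an ultrafilter $D$ on $I$ disjoint from $\mathcal N$.

Let $f:I\to\theta$. If none of the sets $\{i\mid f(i)\geq\alpha\}$ belongs to $\mathcal N$, choose their subsets $Y_\alpha$ with $m(Y_\alpha)\neq0$. Each $i$ lies in $Y_\alpha$ for boundedly many $\alpha$ only. So $\langle m(Y_\alpha)\rangle_\alpha=0$ by Lemma~\ref{l:critical}, contrary to our observation. Therefore $D$ is $\theta$-indecomposable. Finally, choose $c(A)\in A$ for each $A\in I$. The image of $D$ under $c$ is a $\theta$-indecomposable ultrafilter. It contains every $A\in I$, because $c(\up A)\subseteq A$.

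The last assertion is the case $\theta=\omega$ of the two arguments.
\end{proof}

\begin{cor}\label{c:indep}
\begin{enumerate}
\item If ZFC is consistent with an $\omega_1$-strongly compact cardinal, then the answer to Positselski's question is independent of ZFC.
\item If ZFC is consistent with a strongly compact cardinal, then it is consistent that, for some $\kappa<\beth_\omega$, there is a locally $\kappa$-presentable abelian category with enough injectives which is not Grothendieck.
\end{enumerate}
\end{cor}

\begin{proof} Part (1) follows from Theorems~\ref{t:main} and~\ref{t:example}.

For (2), let $\lambda$ be strongly compact in $V$, and let $V'$ be obtained by adding $\lambda$ Cohen reals. Then $\lambda=2^{\aleph_0}$ is regular in $V'$. We check $U(\omega_1,\lambda)$ there. Let $\{A_\xi\mid\xi<\nu\}$, $\nu\geq\lambda$, list a proper $\lambda$-complete filter in $V'$, possibly with repetitions. In $V$, take a fine $\lambda$-complete ultrafilter $D_0$ on $S=([\nu]^{<\lambda})^V$. In $V'$, extend it to an ultrafilter $D$ on $S$. By the countable chain condition, every $f:S\to\omega_1$ in $V'$ is pointwise bounded by a function $S\to\omega_1$ from $V$, and the latter is constant on a member of $D_0$. So $D$ is $\omega_1$-indecomposable. Its image under any function $c$ with $c(s)\in\bigcap_{\xi\in s}A_\xi$ is the required ultrafilter.

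Now carry out the construction of Theorem~\ref{t:example} in $V'$. We have $\lambda<\beth_\omega$ and $|(J^X)^*|\leq2^{2^{|X|}}$ for every $X$. Hence we can take $\rho<\beth_\omega$ in the proof of Proposition~\ref{p:construct}, and $J^\rho$ has fewer than $\beth_\omega$ subobjects. As $\beth_\omega$ is a strong limit, it then also exceeds $|G^*|$, $|\End(G)|\leq|G^*|^{|G^*|}$ and $2^{|H^*|}$. So we can take $\kappa<\beth_\omega$.
\end{proof}

A strongly compact cardinal also gives a more explicit example, which has enough projectives as well.

\begin{exm}\label{e:strong} Let $\kappa$ be strongly compact, hence inaccessible, and let $k=\mathbb F_2$. Let $\mathcal V$ be the category of $k$-vector spaces of cardinality $<\kappa$. Let $\cA$ consist of the functors $\mathcal V\to\Ab$ which preserve products of fewer than $\kappa$ factors. This is a locally $\kappa$-presentable abelian category, with limits, cokernels and $\kappa$-directed colimits computed pointwise. We claim that \emph{the forgetful functor $P=\Hom(k,-)$ is a simple object, a projective generator and an injective cogenerator of $\cA$, and that $\cA$ is not Grothendieck.}

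Each space in $\mathcal V$ is a retract of some $k^X$ with $|X|<\kappa$. So $F\mapsto F(k)=\Hom(P,F)$ is exact and faithful, and $P$ is a projective generator. It is simple since $P(k)=k$. For $|X|<\kappa$, we have $P^{(X)}=\Hom(k^X,-)$. In particular, the value of $P^{(\omega)}\to P^\omega$ at $k$ is the restriction of linear forms from $k^\omega$ to $k^{(\omega)}$. This map is not one-to-one, so $\cA$ is not Grothendieck.

If $|X|<\kappa$ and $L\subseteq P^{(X)}$, then $|L(k)|<\kappa$ and $L$ is the image of a morphism $P^{(L(k))}\to P^{(X)}$. This morphism is induced by a linear map in $\mathcal V$, so its image is a direct summand. Consequently, all subobjects of all quotients of $P^{(X)}$ split. Every object is a $\kappa$-directed union of such quotients, so every monomorphism is a $\kappa$-directed colimit of split ones.

If $I$ is $\kappa$-directed, take a $\kappa$-complete ultrafilter on $I$ containing all $\up i$. Every function from $I$ to a space in $\mathcal V$ is constant on a member of this ultrafilter, and taking the constant value defines an $I$-limit $P^I\to P$. By Lemma~\ref{l:limit}(2), $P$ is injective. Every nonzero object contains a copy of $P$, which splits off, so $P$ is a cogenerator.
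\end{exm}

Finally, we translate the question into the language of modules. A submodule $M\subseteq N$ is \emph{$\lambda$-pure} if all homomorphisms from $<\lambda$-presented modules to $N/M$ lift to $N$. A module is \emph{$\lambda$-pure-injective} if it is injective with respect to all such inclusions.

\begin{cor}\label{c:modules} Positselski's question has a positive answer if and only if there are a ring $R$, a regular cardinal $\lambda$ and a $\lambda$-pure-injective $R$-module which is not pure-injective.
\end{cor}

\begin{proof} The $\lambda$-pure embeddings are the $\lambda$-directed colimits of split monomorphisms, cf.\ \cite[Proposition~2.30]{AR}. By Lemma~\ref{l:limit}, a module is therefore $\lambda$-pure-injective if and only if it has $I$-limits for all $\lambda$-directed $I$. The `if' part now follows from Example~\ref{e:basic}(1) and Proposition~\ref{p:construct}.

Conversely, let $\cA$ be a locally $\lambda$-presentable abelian category with an injective cogenerator $J$ and non-exact direct limits. Let $G$ be the coproduct of a set of representatives of the $\lambda$-presentable objects. These objects form a dense subcategory, so $\Hom(G,-)$ is a fully faithful functor from $\cA$ to the right $\End(G)$-modules. It also preserves products. By Lemma~\ref{l:limit}(1) and Proposition~\ref{p:PS}, the module $\Hom(G,J)$ has $I$-limits for all $\lambda$-directed $I$ and lacks an $X$-sum for some $X$.
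\end{proof}

Through this corollary, the theorem from \cite{CS} quoted in the introduction gives a second proof of the negative answer when $0^\#$ does not exist. In the other direction, Theorem~\ref{t:main} yields the conclusion of that theorem under $(*)$. We do not know the exact consistency strength of the positive answer. Our results place it between infinitely many Woodin cardinals and an $\omega_1$-strongly compact cardinal.

\appendix
\section{A tree lemma replacing $(*)$ below $\aleph_\omega$}

The lemma below completes the proof of Corollary~\ref{c:equiv}. The tree, the counting argument and the passage to a minimal bad set of branches are adapted from \cite[Lemma~A.1]{Sa}.

We call an infinite cardinal $\theta$ a \emph{defect} of a cocomplete abelian category if there are an object $N$ and a nonzero subobject $K\subseteq N^{(\theta)}$ such that $K\cap N^{(S)}=0$ for all $S\subseteq\theta$ with $|S|<\theta$.

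\begin{lem}\label{l:tree} Let $\cA$ be a cocomplete abelian category with an injective cogenerator $J$. Let $\lambda$ be a regular cardinal such that $\lambda$-directed colimits are exact in $\cA$. If a regular cardinal $\theta$ is a defect of $\cA$, then $\cA$ has a defect $\theta'$ with $\theta<\theta'<\lambda$.
\end{lem}

\begin{proof} Let $K\subseteq N^{(\theta)}$ witness that $\theta$ is a defect. Choose a strong limit cardinal $\kappa>|N^*|$ of cofinality $\theta$, so that $\kappa^{<\theta}=\kappa$ and $\kappa^\theta=2^\kappa$. Put $T={}^\theta\kappa$ and $W=\bigcup_{\alpha<\theta}{}^{\alpha+1}\kappa$. Then $|T|=2^\kappa$ and $|W|=\kappa$. For $\eta\in T$, we refer to $\eta\restriction(\alpha+1)\in W$ as the \emph{$\alpha$th node} of $\eta$. Let $\iota_\eta:N^{(\theta)}\to N^{(W)}$ map the $\alpha$th summand identically onto the summand indexed by the $\alpha$th node of $\eta$. For $S\subseteq T$, let
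\[\varphi_S:K^{(S)}\to N^{(W)}\]
be the morphism with the components $\iota_\eta\restriction K$, $\eta\in S$.

The domain of $\varphi_T^*:(N^*)^W\to(K^*)^T$ has at most $2^\kappa$ elements. Its codomain has at least $2^{2^\kappa}$ elements, since $K^*\neq0$. So $\varphi_T$ is not monic.

On the other hand, we claim that $\varphi_S$ is monic if $|S|\leq\theta$. Enumerate $S=\{\eta_i\mid i<\sigma\}$ without repetitions, where $\sigma\leq\theta$, and let $f_i\in K^*$ $(i<\sigma)$ be given. We need $g=(g_w)\in(N^*)^W$ with $g\iota_{\eta_i}\restriction K=f_i$ for all $i$. Suppose that $g_w$ has been defined exactly for the nodes of the $\eta_j$ with $j<i$. Since $\theta$ is regular and $i<\theta$, there is $\beta<\theta$ such that the $\alpha$th node of $\eta_i$ is still unused for every $\alpha\geq\beta$. Put $g_w=0$ at the unused nodes of $\eta_i$ below $\beta$. The values at the nodes of $\eta_i$ below $\beta$ now determine a morphism $h:K\to N^{(\beta)}\to J$. As $K\cap N^{(\beta)}=0$, the projection $K\to N^{(\theta\setminus\beta)}$ is monic, so $f_i-h$ extends along it. We use the components of the extension as the values of $g$ at the remaining nodes of $\eta_i$. This secures the $i$th equation, and the later steps do not affect it. At the end, put $g_w=0$ at all unused $w\in W$. Thus $\varphi_S^*$ is onto, and the claim follows.

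Take $S\subseteq T$ of the least cardinality $\theta'$ such that $\varphi_S$ is not monic. Then $\theta'>\theta$ by the claim. Moreover $\theta'<\lambda$, because $\varphi_T$ is the $\lambda$-directed colimit of the morphisms $\varphi_{S'}$ with $|S'|<\lambda$. By minimality, the nonzero subobject $\Ker(\varphi_S)$ of $K^{(S)}$ meets $K^{(S')}$ trivially whenever $S'\subseteq S$ and $|S'|<\theta'$. Hence $\theta'$ is a defect.
\end{proof}

\end{document}
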